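\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of an estimate for fractional partitions]{A short proof of the Bringmann--Kane--Rolen--Tripp estimate for fractional partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Kane, Rolen, and Tripp estimated differences of products of fractional partition numbers. Together with a 71-day computation, their estimate settled a conjecture of Chern--Fu--Tang on colored partitions. We give a short proof of the estimate, in a wider range and with a smaller error term. Asymptotic expansions are replaced by a two-sided bound for the second logarithmic derivative of a Bessel function. The same bound reduces the Chern--Fu--Tang conjecture to a table which can be checked by hand.
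\end{abstract}
\maketitle

\section{Introduction and Statement of Results}\label{intro}

Many inequalities for the partition function $p(n)$ rest on the asymptotic series of Hardy and Ramanujan \cite{HR} and on its convergent form, due to Rademacher \cite{R}. A well-known example is the theorem of Nicolas \cite{N} and DeSalvo and Pak \cite{DP} that $p(n)$ is \emph{log-concave} for $n>25$, that is, $p(n)^2\ge p(n-1)p(n+1)$. The same question can be asked about the \emph{fractional partition functions}, defined for $\alpha>0$ by
\[
\sum_{n\ge0}p_\alpha(n)q^n:=\prod_{n\ge1}\left(1-q^n\right)^{-\alpha}.
\]
If $\alpha=k$ is an integer, then $p_k(n)$ counts partitions of $n$ whose parts come in $k$ colors. Two conjectures concern the inequality
\begin{equation}\label{ineq}
p_\alpha(n-1)p_\alpha(\ell+1)\ge p_\alpha(n)p_\alpha(\ell)\qquad(n>\ell\ge1).
\end{equation}

\begin{conjecture}[Chern, Fu, and Tang \cite{CFT}]\label{conjCFT}
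Inequality \eqref{ineq} holds for every integer $\alpha\ge2$, unless $(\alpha,n,\ell)=(2,6,4)$.
\end{conjecture}

\begin{conjecture}[Heim and Neuhauser \cite{HN}]\label{conjHN}
Inequality \eqref{ineq} holds for every real $\alpha\ge2$, unless $(n,\ell)=(6,4)$ and $\alpha<\alpha_0$. Here $\alpha_0\approx2.055$ is the largest real zero of $p_\alpha(5)^2-p_\alpha(4)p_\alpha(6)$.
\end{conjecture}

Bringmann, Kane, Rolen, and Tripp \cite[Theorem 1.2]{BKRT} determined the difference of the two sides of \eqref{ineq} up to a relative error of $\frac{14}{15}$, provided that
\begin{equation}\label{oldrange}
\ell-\frac{\alpha}{24}\ge\max\left\{2\alpha^{11},\frac{100}{\alpha-24}\right\}.
\end{equation}
Starting from an exact formula of Iskander, Jain, and Talvola \cite{IJT}, they expanded each of the four partition numbers to four terms with an explicit remainder, and then followed the cancellation between the two products. Conjecture~\ref{conjCFT} was thereby reduced to about $10^8$ cases, for which they designed a special algorithm; the longest run took 71 days. The later proof of strict log-concavity by Bringmann, Kane, Pahari, and Rolen \cite{BKPR} relies on the same estimate and computations.

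We give a simpler proof of the estimate, in the following stronger form. As in \cite{BKRT}, $O_\le(X)$ stands for a quantity of absolute value at most $X$.

\begin{theorem}\label{main}
Let $\alpha\in\R_{\ge2}$ and $n,\ell\in\N$ with $n>\ell+1$, and put $N:=n-1-\frac{\alpha}{24}$ and $L:=\ell-\frac{\alpha}{24}$. If $L\ge16\alpha^3$, then
\begin{multline*}
p_\alpha(n-1)p_\alpha(\ell+1)-p_\alpha(n)p_\alpha(\ell)\\
=\pi\left(\frac{\alpha}{24}\right)^{\frac\alpha2+1}(NL)^{-\frac\alpha4-\frac54}
e^{\pi\sqrt{\frac{2\alpha}{3}}\left(\sqrt N+\sqrt L\right)}\left(\sqrt N-\sqrt L\right)
\left(1+O_\le\left(\sqrt{\frac{\alpha^3}{L}}\right)\right).
\end{multline*}
\end{theorem}

Under \eqref{oldrange} we have $L\ge2\alpha^{11}\ge512\alpha^3$, so the relative error is less than $\frac1{22}$. Thus Theorem~\ref{main} contains \cite[Theorem 1.2]{BKRT}. We also obtain both corollaries of \cite{BKRT}, the first in a wider range and the second without a computer.

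\begin{corollary}\label{corHN}
Conjecture~\ref{conjHN} holds whenever $\ell\ge16\alpha^3+\frac{\alpha}{24}$.
\end{corollary}

\begin{corollary}\label{corCFT}
Conjecture~\ref{conjCFT} holds. Moreover, $p_k(n)^2\ge p_k(n-1)p_k(n+1)$ for all integers $k\ge3$ and $n\ge1$, and for $k=2$ and $n\ge6$.
\end{corollary}

The proof avoids the cancellation by taking logarithms before making any estimate. Up to an exponentially small error, the logarithm of the quotient of the two sides of \eqref{ineq} is the integral over a rectangle of $-(\log M)''$, where $M$ is the first term of the exact formula. This integrand is positive, so its leading order is all that we need. We find it by one integration by parts.

\begin{remark*}
The idea of differentiating the logarithm of the main term twice is taken from the work of DeSalvo and Pak \cite{DP} on $\alpha=1$, where that term is an elementary function. From \cite{BKRT} we keep the two starting points, namely the exact formula and Poisson's integral for the Bessel function, as well as the reduction of $k\ge3$ to $k\in\{3,4,5\}$ by convolution. None of the estimates or computations of \cite{BKRT} are used.
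\end{remark*}

Section~\ref{prelim} recalls the exact formula and proves one lemma on its first term and one on the remaining terms. Theorem~\ref{main} is proved in Section~\ref{proofthm} and the corollaries in Section~\ref{proofcor}. Section~\ref{conclusion} lists some open questions.

\section{Preliminaries}\label{prelim}

Throughout, $\alpha\ge2$ and
\[
a:=\frac{\alpha}{24},\qquad \nu:=\frac\alpha2+1,\qquad c:=4\pi\sqrt a=\pi\sqrt{\frac{2\alpha}{3}}.
\]
Note that $2\le\nu\le\alpha$ and $2.5\sqrt\alpha<c<2.6\sqrt\alpha$.

\subsection{The exact formula}
Let $\sigma(j)$ be the sum of the divisors of $j$. Logarithmic differentiation of the generating function gives
\begin{equation}\label{rec}
np_\alpha(n)=\alpha\sum_{j=1}^n\sigma(j)p_\alpha(n-j),\qquad p_\alpha(0)=1.
\end{equation}
Since $\alpha\sigma(j)\le\alpha2^j\le(2\alpha)^j$, induction shows that
\begin{equation}\label{crude}
0<p_\alpha(n)\le(2\alpha)^n.
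\end{equation}
The exact formula involves the modified Bessel function
\begin{equation}\label{series}
I_\nu(z):=\sum_{j\ge0}\frac{(z/2)^{\nu+2j}}{j!\,\Gamma(\nu+j+1)}.
\end{equation}

\begin{theorem}[{Iskander, Jain, and Talvola \cite[Theorem 1.1]{IJT}}]\label{exact}
For integers $n>a$,
\[
p_\alpha(n)=2\pi\sum_{0\le m<a}p_\alpha(m)\left(\frac{a-m}{n-a}\right)^{\frac\nu2}
\sum_{k\ge1}\frac{A_{k,\alpha}(n,m)}{k}I_\nu\left(\frac{4\pi}{k}\sqrt{(a-m)(n-a)}\right),
\]
where the $A_{k,\alpha}(n,m)$ are Kloosterman sums with $A_{1,\alpha}(n,m)=1$ and $|A_{k,\alpha}(n,m)|\le k$.
\end{theorem}

The term with $(m,k)=(0,1)$ is $M(n-a)$, where for $x>0$ we set
\[
M(x):=2\pi\left(\frac ax\right)^{\frac\nu2}I_\nu\left(c\sqrt x\right),\qquad f(x):=\log M(x).
\]
In terms of $W(z):=\sqrt{2\pi z}\,e^{-z}I_\nu(z)$, this reads
\begin{equation}\label{MW}
M(x)=\sqrt{\frac{2\pi}{c}}\,a^{\frac\nu2}x^{-\frac{\alpha+3}{4}}e^{c\sqrt x}\,W\left(c\sqrt x\right).
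\end{equation}

\subsection{Bounds for the Bessel function}
Inequalities of the following kind are familiar in the theory of Bessel functions (see, for example, \cite{A,BPV}). We claim no novelty for them, but give a full proof.

\begin{lemma}\label{bessel}\leavevmode
\begin{enumerate}
\item The function $W$ is increasing on $(0,\infty)$, and $1-\frac{\nu^2}{2z}\le W(z)\le1$.
\item For $x>0$, we have
\[
0\le f'(x)\le\frac{c}{2\sqrt x},\qquad
\frac{c}{4x^{3/2}}\left(1-\frac{\alpha+3}{c\sqrt x}\right)\le-f''(x)\le\frac{c}{4x^{3/2}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w(u):=\left(u\left(1-\frac u2\right)\right)^{\nu-\frac12}$. Poisson's integral \cite[equation 10.32.2]{DLMF}, with its variable of integration written as $1-u$, states that
\begin{equation}\label{poisson}
I_\nu(z)=\frac{z^\nu e^z}{\sqrt{2\pi}\,\Gamma\left(\nu+\frac12\right)}\int_0^2w(u)e^{-zu}\,du.
\end{equation}

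(1) Substituting $t=zu$ gives
\[
W(z)=\frac1{\Gamma\left(\nu+\frac12\right)}\int_0^\infty\max\left\{1-\frac t{2z},0\right\}^{\nu-\frac12}t^{\nu-\frac12}e^{-t}\,dt.
\]
The first factor of the integrand increases with $z$ and is at most $1$. By Bernoulli's inequality, it is at least $1-(\nu-\frac12)\frac t{2z}$. Hence $W$ increases and $1-\frac{\nu^2-1/4}{2z}\le W(z)\le1$.

(2) Let $\langle\,\cdot\,\rangle$ denote the mean with respect to the probability density on $(0,2)$ proportional to $w(u)e^{-zu}$, and let $\mu=\mu(z):=\langle u\rangle>0$. By \eqref{poisson}, $M(x)$ is a constant multiple of $e^z\int_0^2w(u)e^{-zu}du$ with $z=c\sqrt x$. Therefore
\begin{equation}\label{derivs}
f'(x)=\frac{c}{2\sqrt x}(1-\mu),\qquad -f''(x)=\frac{c}{4x^{3/2}}\left(1-\mu+z\mu'\right),
\end{equation}
where $\mu'=\frac{d\mu}{dz}$. This gives the upper bound for $f'$. The lower bound holds because $M$ is a power series in $x$ with positive coefficients, by \eqref{series}.

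The function $uw(u)e^{-zu}$ vanishes at $u=0$ and $u=2$, so its derivative in $u$ has integral zero. Written out, this says that
\begin{equation}\label{parts}
z\mu=\nu+\frac12-\left(\nu-\frac12\right)\left\langle\frac{u}{2-u}\right\rangle.
\end{equation}
If $g(u)$ is either $u$ or $\frac u{2-u}$, then $gw$ is bounded and $g$ is increasing, so
\[
\frac{d}{dz}\langle g\rangle=\mu\langle g\rangle-\langle ug\rangle=-\big\langle(g(u)-g(\mu))(u-\mu)\big\rangle\le0.
\]
The first choice gives $\mu'\le0$, and the second gives $(z\mu)'\ge0$ by \eqref{parts}. Thus $-\mu\le z\mu'\le0$, and the last factor in \eqref{derivs} lies between $1-2\mu$ and $1$. Finally, \eqref{parts} shows that $2\mu\le\frac{2\nu+1}{z}=\frac{\alpha+3}{z}$.
\end{proof}

\subsection{Bounds for the remaining terms}
For $n>a$, define $\eps(n)$ by
\begin{equation}\label{epsdef}
p_\alpha(n)=M(n-a)e^{\eps(n)}.
\end{equation}

\begin{lemma}\label{tail}
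Suppose that $z:=c\sqrt{n-a}\ge14$.
\begin{enumerate}
\item If $\alpha\le24$, then $|\eps(n)|\le4e^{-z/2}$.
\item If $z\ge\alpha^2$, then $|\eps(n)|\le4e^{-z/\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in \cite[Section 4]{IJT}, we bound the sums over $k$ by monotonicity. Since $\nu\ge2$, the series \eqref{series} shows that $t^{-2}I_\nu(t)$ increases for $t>0$. Hence
\[
\sum_{k\ge1}I_\nu\left(\frac tk\right)\le I_\nu(t)\sum_{k\ge1}\frac1{k^2}\le2I_\nu(t),\qquad
\sum_{k\ge2}I_\nu\left(\frac tk\right)\le I_\nu\left(\frac t2\right)\sum_{k\ge2}\frac4{k^2}\le2.6I_\nu\left(\frac t2\right).
\]
Since $W$ increases, we also have $I_\nu(\theta z)\le\theta^{-1/2}e^{-(1-\theta)z}I_\nu(z)$ for $0<\theta\le1$. Put $y:=e^{\eps(n)}-1$ and $\theta_m:=\sqrt{1-m/a}\le1-12m/\alpha$. Dividing the formula of Theorem~\ref{exact} by $M(n-a)$ and using these bounds and \eqref{crude}, we find that
\begin{align*}
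|y|&\le2.6\frac{I_\nu(z/2)}{I_\nu(z)}+2\sum_{1\le m<a}p_\alpha(m)\theta_m^\nu\frac{I_\nu(\theta_mz)}{I_\nu(z)}\\
&\le3.7e^{-z/2}+2\sum_{1\le m<a}\left(2\alpha e^{-12z/\alpha}\right)^m.
\end{align*}
If $\alpha\le24$, then the sum is empty, so $|y|\le3.7e^{-z/2}\le3.7e^{-z/\alpha}$. If $\alpha>24$ and $z\ge\alpha^2$, then $2\alpha\le e^{\alpha}\le e^{z/\alpha}$. The second term is then at most $4e^{-11z/\alpha}$, so $|y|\le3.8e^{-z/\alpha}$. In either case $|y|<0.01$, and both claims follow from $|\log(1+y)|\le1.02|y|$.
\end{proof}

\section{Proof of the theorem}\label{proofthm}

We work with the logarithms of consecutive ratios,
\[
\lambda(j):=\log\frac{p_\alpha(j+1)}{p_\alpha(j)}.
\]
Let $n>\ell+1$ and $\ell>a$, and write $N=n-1-a$ and $L=\ell-a$. If $|\eps(j)|\le E$ for all $j\ge\ell$, then \eqref{epsdef} gives
\begin{align}
\lambda(j)&=\int_0^1f'(j-a+s)\,ds+O_\le(2E)\qquad(j\ge\ell),\label{first}\\
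\lambda(\ell)-\lambda(n-1)&=-\int_L^N\int_0^1f''(x+s)\,ds\,dx+O_\le(4E).\label{second}
\end{align}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\delta:=\sqrt{\alpha^3/L}\le\frac14$. Then $c\sqrt L\ge2.5\alpha^2/\delta$, and since $\alpha\ge2$, we have
\begin{equation}\label{small}
\frac{\nu^2}{2c\sqrt L}\le0.2\delta,\qquad
\frac{\alpha+3}{c\sqrt L}\le0.5\delta,\qquad
\frac{3}{2L}\le0.05\delta,\qquad
\frac{c}{2\sqrt L}\le0.65\delta.
\end{equation}
By the Mean Value Theorem, there is a $\xi$ between $\lambda(\ell)$ and $\lambda(n-1)$ such that
\begin{align*}
p_\alpha(n-1)p_\alpha(\ell+1)-p_\alpha(n)p_\alpha(\ell)
&=p_\alpha(n-1)p_\alpha(\ell)\left(e^{\lambda(\ell)}-e^{\lambda(n-1)}\right)\\
&=M(N)M(L)e^{\eps(n-1)+\eps(\ell)+\xi}\big(\lambda(\ell)-\lambda(n-1)\big).
\end{align*}
By \eqref{MW}, this is the main term in the theorem multiplied by
\begin{equation}\label{Q}
Q:=W\big(c\sqrt N\big)\,W\big(c\sqrt L\big)\cdot e^{\eps(n-1)+\eps(\ell)+\xi}\cdot\frac{\lambda(\ell)-\lambda(n-1)}{T},
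\end{equation}
where
\[
T:=\frac c2\cdot\frac{\sqrt N-\sqrt L}{\sqrt{NL}}=\int_L^N\frac{c}{4x^{3/2}}\,dx.
\]
It remains to show that $|Q-1|\le\delta$.

We first dispose of $E$. Let $v:=\sqrt{L/\alpha}=\alpha/\delta\ge8$. As $c\sqrt L\ge2.5\alpha v\ge10\alpha^2$, Lemma~\ref{tail}~(2) allows us to take $E=4e^{-5v/2}$. Since $N\ge L+1$ and $L\ge128$,
\[
\delta T\ge\frac{\delta c}{4(L+1)^{3/2}}\ge\frac{\delta\sqrt\alpha}{2L^{3/2}}=\frac1{2v^4},
\qquad\text{so}\qquad
\frac{4E}{\delta T}\le32v^4e^{-5v/2}\le32\cdot8^4e^{-20}<0.01.
\]
Moreover, $T\le\frac{c}{2\sqrt L}<1$. Hence
\begin{equation}\label{E}
4E\le0.01\delta T\le0.01\delta.
\end{equation}

We now bound the factors of \eqref{Q}, using \eqref{small} and \eqref{E}. By Lemma~\ref{bessel}~(1), both values of $W$ lie between $1-0.2\delta$ and $1$. By \eqref{first} and Lemma~\ref{bessel}~(2), we have $-2E\le\xi\le\frac{c}{2\sqrt L}+2E$, and so
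\[
-0.01\delta\le\eps(n-1)+\eps(\ell)+\xi\le0.66\delta.
\]
For $x\ge L$ and $0\le s\le1$, Lemma~\ref{bessel}~(2) also gives
\[
1\ge-\frac{4x^{3/2}}{c}f''(x+s)\ge\left(1-\frac{\alpha+3}{c\sqrt L}\right)\left(1+\frac1L\right)^{-\frac32}\ge1-0.55\delta.
\]
Inserting this into \eqref{second}, we obtain
\[
1-0.56\delta\le\frac{\lambda(\ell)-\lambda(n-1)}{T}\le1+0.01\delta.
\]
Multiplying these bounds and recalling that $\delta\le\frac14$, we conclude that
\[
1-\delta\le(1-0.2\delta)^2(1-0.01\delta)(1-0.56\delta)\le Q\le e^{0.67\delta}\le1+\delta.\qedhere
\]
\end{proof}

\section{Proofs of the corollaries}\label{proofcor}

For $n=\ell+1$, the two sides of \eqref{ineq} are equal. For $n>\ell+1$, the right-hand side in Theorem~\ref{main} is positive. This proves Corollary~\ref{corHN}.

For Corollary~\ref{corCFT}, write $r_\alpha(\ell):=p_\alpha(\ell+1)/p_\alpha(\ell)$, so that \eqref{ineq} reads $r_\alpha(\ell)\ge r_\alpha(n-1)$. Only the sign of \eqref{second} matters here, and it can be determined for much smaller $\ell$ than Theorem~\ref{main} requires.

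\begin{lemma}\label{criterion}
Let $2\le\alpha\le24$, $L=\ell-a>0$, and $z=c\sqrt L$. If
\begin{equation}\label{test}
z\ge14\qquad\text{and}\qquad(z-\alpha-3)e^{z/2}>64(L+2)^2,
\end{equation}
then $r_\alpha(j)>r_\alpha(j+1)$ for all $j\ge\ell$.
\end{lemma}

\begin{proof}
Take $n=\ell+2$ in \eqref{second}, so that $L\le x+s\le L+2$. Lemma~\ref{bessel}~(2) and Lemma~\ref{tail}~(1) give
\[
\lambda(\ell)-\lambda(\ell+1)\ge\frac{z-\alpha-3}{4(L+2)^2}-16e^{-z/2}>0.
\]
This is the claim for $j=\ell$. Condition \eqref{test} persists as $\ell$ increases, because the logarithmic derivative of $e^{z/2}(L+2)^{-2}$ with respect to $L$ is $\frac z{4L}-\frac2{L+2}>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corCFT}]
For $\alpha=k\in\{2,3,4,5\}$, condition \eqref{test} holds at the following values $\ell=\ell_k$:
\[
\begin{array}{c|c|c|c|c}
k&\ell_k&z&(z-k-3)e^{z/2}&64(L+2)^2\\ \hline
2&20&>16&>11e^{8}>32000&<30976\\
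3&12&>15&>9e^{7.5}>16000&<12544\\
4&8&>14&>7e^{7}>7600&<6400\\
5&7&>14&>6e^{7}>6500&<5184
\end{array}
\]
Thus $r_k(\ell)$ is strictly decreasing for $\ell\ge\ell_k$. The values for $\ell\le\ell_k$, which follow from \eqref{rec}, are all listed in Table~\ref{values}.

\begin{table}[ht]
\small
\[
\begin{array}{r|rl|rl|rl|rl}
\ell&p_2(\ell)&r_2(\ell)&p_3(\ell)&r_3(\ell)&p_4(\ell)&r_4(\ell)&p_5(\ell)&r_5(\ell)\\ \hline
0&1&2&1&3&1&4&1&5\\
1&2&2.5&3&3&4&3.5&5&4\\
2&5&2&9&2.444&14&2.857&20&3.25\\
3&10&2&22&2.318&40&2.625&65&2.923\\
4&20&1.8&51&2.117&105&2.4&190&2.663\\
5&36&1.805&108&2.046&252&2.277&506&2.5\\
6&65&1.692&221&1.941&574&2.160&1265&2.363\\
7&110&1.681&429&1.888&1240&2.080&2990&2.262\\
8&185&1.621&810&1.825&2580&2.007&6765&\\
9&300&1.603&1479&1.784&5180&&&\\
10&481&1.563&2640&1.742&&&&\\
11&752&1.549&4599&1.710&&&&\\
12&1165&1.519&7868&1.678&&&&\\
13&1770&1.505&13209&&&&&\\
14&2665&1.484&&&&&&\\
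15&3956&1.471&&&&&&\\
16&5822&1.454&&&&&&\\
17&8470&1.443&&&&&&\\
18&12230&1.430&&&&&&\\
19&17490&1.420&&&&&&\\
20&24842&1.408&&&&&&\\
21&35002&&&&&&&
\end{array}
\]
\caption{Initial values. Ratios are truncated to three decimals, and those shown with fewer decimals are exact.}\label{values}
\end{table}

For $k=2$, we see that the sequence $(r_2(\ell))_{\ell\ge1}$ becomes non-increasing once $r_2(4)$ and $r_2(5)$ are interchanged. Hence \eqref{ineq} fails only for $(n,\ell)=(6,4)$, and $p_2(n)$ is log-concave for $n\ge6$.

For $k\in\{3,4,5\}$, the whole sequence $(r_k(\ell))_{\ell\ge0}$ is non-increasing, that is, $p_k$ is log-concave. The convolution of two positive log-concave sequences is log-concave \cite{H} (for infinite sequences, apply this to their truncations). Since $p_{k+3}$ is the convolution of $p_k$ and $p_3$, induction shows that $p_k$ is log-concave for every integer $k\ge3$. Thus $r_k$ is non-increasing, which gives \eqref{ineq}.
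\end{proof}

\section{Concluding remarks}\label{conclusion}

We close with three questions which are not settled here.

\begin{enumerate}
\item Does Conjecture~\ref{conjHN} hold in full? For $2\le\alpha\le6$ and $\ell=20$, we have $z>11.39\sqrt\alpha>\alpha+14$, so \eqref{test} follows from $11e^8>64\cdot22^2$. By convolution, the conjecture for all real $\alpha\ge3$ would therefore follow from the twenty polynomial inequalities $p_\alpha(n)^2\ge p_\alpha(n-1)p_\alpha(n+1)$, $1\le n\le20$, on the interval $3\le\alpha\le6$. We have not carried out this check.
\item Can identities such as \eqref{parts} control the higher derivatives of $f$ equally well? This might give small explicit thresholds for the higher order Tur\'an inequalities, which hold for $p_\alpha(n)$ when $n$ is large \cite{IJT}.
\item Is there a combinatorial proof of Conjecture~\ref{conjCFT}, as requested in \cite{BKRT}?
\end{enumerate}

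\end{document}
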